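\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{num}[thm]{}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{thm}

\newcommand{\dm}{DM}
\newcommand{\dme}{DM^{eff}}
\newcommand{\dmgm}{DM_{gm}}
\newcommand{\dmgme}{DM_{gm}^{eff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Indec}}
\newcommand{\A}{\mathscr A}
\newcommand{\cH}{\mathcal H}
\newcommand{\ZZ}{\mathbb Z}
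\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G_m}
\newcommand{\zar}{\mathrm{Zar}}
\newcommand{\et}{\text{\rm\'et}}

\begin{document}

\title[Coniveau and Suslin's conjecture over $\bar\FF_p$]
{Coniveau spectral sequence and Suslin's conjecture
 for abelian varieties over $\bar\FF_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the realization of the effective covers of motives of
abelian type over the algebraic closure of a finite field.
The main result is the $\ell$-adic form of Suslin's conjecture on Lawson
homology for every smooth variety with such a motive, in particular for
every abelian variety. For the same varieties we show that the coniveau
spectral sequence degenerates at $E_2$, in \'etale and in rigid cohomology,
and we determine all its terms. We deduce the stable homology of their
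Chow varieties. The proofs use the recent solution of the Tate conjecture
for abelian varieties over finite fields.
\end{abstract}

\maketitle

\section*{Introduction}

Two theories extend the group of algebraic cycles modulo algebraic
equivalence to a bigraded invariant of a smooth variety $X$.
The first is due to Bloch and Ogus \cite{BO}. It consists of the terms
$$
E_2^{a,b}=H^a_\zar(X,\cH^b) \Rightarrow H^{a+b}(X)
$$
of the coniveau spectral sequence. Cycles appear on the diagonal and
unramified cohomology in the column $a=0$. D\'eglise \cite{Deg} showed that
this theory exists for any realization of Voevodsky's motives, such as rigid
cohomology, and that the sheaves $\cH^b$ are themselves motivic complexes.
The second is Lawson homology, made of the homotopy groups of spaces of
cycles, together with its cohomological companion $L^nH^i(X)$, called
\emph{morphic cohomology}. Friedlander \cite{Fri} introduced an $\ell$-adic
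version of Lawson homology in any characteristic.

Suslin conjectured, for complex varieties, that the cycle map
$$
L^nH^i(X) \rightarrow H^i(X)
$$
is bijective for $i \leq n$ and injective for $i=n+1$ (see \cite{FHW}).
This contains the conjecture of Friedlander and Mazur that $L^nH^i(X)$
vanishes for $i<0$. The surjectivity part is equivalent to the standard
conjectures (Beilinson, \cite{Bei}) and is known for abelian varieties.
Injectivity is known for $0$-cycles, for divisors, and for some varieties
with small Chow groups (see \cite{Voi}). For abelian varieties it has been
related to a vanishing statement of Beauville type (\cite{Hu}, \cite{Xu}),
which remains open.

The two theories are hard for a common reason. The first involves all the
subvarieties of $X$, and the second all the varieties which parametrize
cycles on $X$. However well one knows the motive of $X$, one knows nothing
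about the cycles on these auxiliary varieties. We show here that over
$k=\bar\FF_p$ such knowledge is not needed: the integrality of their
Frobenius eigenvalues is enough.

Let $H$ be either $\ell$-adic cohomology, $\ell \neq p$, or rigid cohomology.
A smooth $k$-scheme is \emph{of abelian type} if its motive lies in the thick
subcategory generated by the twists of motives of abelian varieties.
This class contains abelian varieties, products of curves and smooth Fermat
hypersurfaces. Once $X$ is defined over $\FF_q$, its Frobenius endomorphism
acts on $H^*(X)$. To an eigenvalue $\alpha$ we attach the integer
$$
h(\alpha)=\min\{n \in \ZZ \mid q^n/\alpha \text{ is an algebraic integer}\},
$$
and we write $H^i(X)^{h=b}$ (resp. $H^i(X)^{h \leq b}$) for the sum of the
generalized eigenspaces on which $h=b$ (resp. $h \leq b$).

\begin{thm*}[Th. \ref{thm:coniveau}]
Let $X$ be a smooth $k$-scheme of abelian type. Its coniveau spectral
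sequence degenerates at $E_2$, and for all $(a,b)$,
$$
H^a_\zar(X,\cH^b) \simeq H^{a+b}(X)^{h=b}.
$$
These spaces are finite dimensional, and the characteristic polynomial of
Frobenius on each of them has rational coefficients and does not depend on $H$.
\end{thm*}

The situation over $\CC$ is quite different. The Griffiths group of a very
general abelian threefold has infinite rank \cite{Nori}, and therefore so has
the differential $d_2:H^0(X,\cH^3) \rightarrow H^2(X,\cH^2)$.

We define morphic cohomology as the realization of the effective motive
$\uHom(M(X),\ZZ(n))$, see Paragraphs \ref{num:morphic} and \ref{num:integral}.

\begin{thm*}[Th. \ref{thm:suslin} and \ref{thm:integral}]
Let $X$ be a smooth $k$-scheme of abelian type and $n \geq 0$.
\begin{enumerate}
\item For every $i$, the cycle map $L^nH^i(X) \rightarrow H^i(X)$ is
injective. Its image is $H^i(X)^{h \leq n}$, which is also the step
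$N^{i-n}H^i(X)$ of the coniveau filtration.
\item For any prime $\ell \neq p$, the integral cycle map
$$
L^nH^i(X,\ZZ_\ell) \rightarrow H^i_\et(X,\ZZ_\ell(n))
$$
is bijective for $i \leq n$ and injective for $i=n+1$.
\end{enumerate}
\end{thm*}

The second assertion is Suslin's conjecture in this setting. The first one
goes further, as it determines the rational groups in all degrees. It also
gives the equality of the topological and geometric filtrations considered
in \cite{FM}. It has the following consequence, whose statement involves no
motives.

\begin{cor*}[Cor. \ref{cor:chow}]
Let $X$ be smooth projective of abelian type and $r \geq 0$.
The stable $\QQ_\ell$-homology of the Chow varieties of effective $r$-cycles
on $X$ is a free graded-commutative algebra on finitely many generators.
The number of generators of degree $j>0$ is the number of Frobenius
eigenvalues on $H^{2r+j}(X)$ which are divisible by $q^r$.
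\end{cor*}

All these results come from one observation, which we explain in the case of
morphic cohomology. Let $f_0M \rightarrow M$ be the universal morphism from
an effective motive to $M$. The motive $f_0M$ is built from all the effective
motives which map to $M$, and we are not able to compute it. Suppose however
that the Frobenius of $M$ satisfies an equation $P(F)=0$, where no root of $P$
is an algebraic integer. Then $P(F)$ kills every morphism $N \rightarrow M$,
while it is invertible on the homology of $N$ if $N$ is effective. Thus $f_0M$
has no homology. It remains to know that a simple motive of abelian type is
either of this kind or effective, and this follows from the Tate conjecture
for abelian varieties and Honda's theorem.

\subsubsection*{Organization of the paper}
Section 1 deals with motives. The observation above is Proposition
\ref{prop:vanishing}, and it is applied to motives of abelian type in Theorem
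\ref{thm:covers}. Section 2 treats in turn the coniveau spectral sequence,
morphic cohomology and Chow varieties.

\subsubsection*{Foreword}
The deepest input of this paper is the Tate conjecture for abelian varieties
over finite fields. Milne \cite{Mil99} deduced it from the Hodge conjecture
for CM abelian varieties, which is the main theorem of the recent preprint
\cite{OAI}; see \cite{Mil26} and \cite{HS} for accounts. We quote it without
proof, and use it only through Proposition \ref{prop:structure}.

Killing groups of cycles by a polynomial in Frobenius is an idea of Soul\'e
\cite{Sou}, developed by Geisser \cite{Gei}, Kahn \cite{Kahn03} and Jannsen
\cite{Jan07}. The use of Honda's theorem to obtain effectivity is taken from
Milne and Ramachandran \cite{MR}, and Proposition \ref{prop:structure} only
assembles arguments of these authors. The link between coniveau and
divisibility of eigenvalues goes back to Grothendieck and was exploited by
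Esnault \cite{Esn}. Effective covers were studied by Huber and Kahn \cite{HK},
and a motivic treatment of semi-topological theories over $\CC$ is given by
Heller \cite{Hel}.

On the Bloch--Ogus side, the closest earlier results are the following.
Kahn \cite{Kahn98} and Balkan and Schreieder \cite{BS} relate the Tate and
Beilinson conjectures, taken for all varieties at once, to the $\ell$-adic
cohomology of function fields. Colliot-Th\'el\`ene and Kahn \cite{CTK} study
the third unramified cohomology group of varieties of abelian type which
satisfy the Tate conjecture. What is new here is the passage from the motive
of $X$ alone to its whole coniveau spectral sequence and its whole Lawson
homology, with no assumption on any other variety.

The method requires a Frobenius endomorphism. It does not prove Suslin's
conjecture over $\CC$, even for abelian varieties, and it does not give the
finiteness of the groups $H^a(X,\cH^b)$ with finite coefficients.

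\section*{Notations and conventions}

Let $k$ be an algebraic closure of $\FF_p$. Schemes are separated and of
finite type over $k$, unless another base is indicated. Motives are covariant
and, except in Paragraph \ref{num:integral} and Theorem \ref{thm:integral},
have rational coefficients. We write $\dme$ and $\dm$ for Voevodsky's
unbounded categories of effective and of arbitrary motives over $k$, and
$\dmgme$, $\dmgm$ for their subcategories of compact, or \emph{geometric},
objects. The symbol $\uHom$ denotes the internal Hom of $\dme$.
The following facts hold over any perfect field
(\cite{V1}, \cite{V2}, \cite{Kel}, \cite{CD19}).
\begin{itemize}
\item The functor $\dme \rightarrow \dm$ is fully faithful.
\item The category $\dmgme$ is generated, as a thick subcategory, by the
motives of smooth projective schemes. The category $\dmgm$ is rigid and
contains Chow motives as a full subcategory.
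\end{itemize}
Moreover $\dmgm$ is the $2$-colimit of the categories $\dmgm(\FF_q)$, and
likewise for $\dmgme$. So any finite diagram of geometric motives has a
\emph{model} over some finite field, and two models become isomorphic over a
finite extension.

We fix a cohomology theory $H$ with field of coefficients $K$: either
\'etale cohomology with $K=\QQ_\ell$, $\ell \neq p$, or rigid cohomology with
$K=W(k)[1/p]$. By \cite{CD12} (see also \cite[17.2]{CD19}) it comes from a
monoidal triangulated functor
$$
R:\dm \rightarrow D(K)
$$
which commutes with direct sums. We put $H_i(M)=H^{-i}(R(M))$ and, for $M$
geometric, $H^i(M)=H_i(M)^\vee$, so that $H^i(X)=H^i(M(X))$.
We choose an isomorphism $R(\QQ(1)) \simeq K$ and omit twists in homology and
cohomology with coefficients in $K$.

\tableofcontents

\section{Frobenius and effective motives}

\subsection{Frobenius eigenvalues}

\begin{num} \label{num:frobenius}
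The $q$-th power Frobenius endomorphisms of smooth $\FF_q$-schemes commute
with products and with finite correspondences. They define a monoidal
endomorphism $F$ of the identity functor of $\dmgme(\FF_q)$, compatible with
the shift. It is multiplication by $q$ on $\QQ(1)$, hence it extends to
$\dmgm(\FF_q)$. Since $F$ is monoidal, $F_{M^\vee}$ is the inverse of the
transpose of $F_M$.

A model over $\FF_q$ of a motive $M \in \dmgm$ thus gives an endomorphism
$F_M$ of $M$. Extending the model to $\FF_{q^m}$ replaces $F_M$ by $F_M^m$.
For any morphism $e:N \rightarrow M$ in $\dmgm$ we have
\begin{equation} \label{eq:natural}
F_M \circ e=e \circ F_N
\end{equation}
as soon as $\FF_q$ is large enough for $e$ to be defined over it.
\end{num}

\begin{num} \label{num:weil}
A \emph{Weil number} of weight $w=w(\alpha) \in \ZZ$ is an algebraic number
$\alpha$, integral over $\ZZ[1/p]$, all of whose complex conjugates have
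absolute value $q^{w/2}$. Denoting by $\bar\ZZ$ the ring of algebraic
integers, we put
$$
c(\alpha)=\max\{r \in \ZZ \mid \alpha/q^r \in \bar\ZZ\}, \qquad
h(\alpha)=\min\{n \in \ZZ \mid q^n/\alpha \in \bar\ZZ\}.
$$
These integers do not change when $\alpha$ is replaced by a conjugate, or
$(\alpha,q)$ by $(\alpha^m,q^m)$. As $q^w/\alpha$ is a conjugate of $\alpha$,
we have
\begin{equation} \label{eq:c+h}
c(\alpha)+h(\alpha)=w(\alpha), \qquad c(q^n/\alpha)=n-h(\alpha).
\end{equation}

Call \emph{Weil module} a $K$-vector space $V$, of any dimension, with an
endomorphism $F$ such that each vector is killed by $P(F)$ for some non zero
$P \in \QQ[T]$ whose roots are Weil numbers. Then $V$ is the direct sum of its
primary components for the irreducible polynomials of $\QQ[T]$. We write
$V^{c \geq r}$, $V^{h=b}$, etc.\ for the sum of the components whose roots
satisfy the indicated condition. These are exact functors of $V$, and they
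are insensitive to an extension of $\FF_q$. For this reason we will freely
enlarge $\FF_q$.
\end{num}

\begin{lm} \label{lm:integrality}
Let $r \in \ZZ$ and $N \in \dmgme(r)$. Then the eigenvalues of $F_N$ on
$H_*(N)$ are Weil numbers with $c \geq r$.
\end{lm}
\begin{proof}
A twist multiplies the eigenvalues by $q$, so we may take $r=0$.
By \eqref{eq:natural}, the geometric motives which satisfy the conclusion form
a thick subcategory. It contains $M(Y)$ for $Y$ smooth projective, by
Deligne \cite{Del} in the \'etale case and Katz--Messing \cite{KM} in the
rigid case.
\end{proof}

\subsection{Effective covers}

\begin{num} \label{num:covers}
For $r \in \ZZ$, the subcategory $\dme(r)$ of $\dm$ is stable under direct
sums and compactly generated, with compact objects $\dmgme(r)$. Its inclusion
has a right adjoint $f_r$. The counit $f_rM \rightarrow M$ is called the
\emph{$r$-th effective cover} of $M$. We have $f_r(M(n))=(f_{r-n}M)(n)$.

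The motive $f_rM$ is not known to be geometric, even when $M$ is.
But the homological functor $H_i$ commutes with direct sums, so that
\begin{equation} \label{eq:colimit}
H_i(E)=\varinjlim_{N \rightarrow E} H_i(N)
 \quad \text{for } E \in \dme(r),
\end{equation}
the colimit being taken over the morphisms with source $N \in \dmgme(r)$.
This is a general property of compactly generated triangulated categories
(\cite[\S 2]{Kra}).
\end{num}

\begin{prop} \label{prop:vanishing}
Let $M$ be a geometric motive with a model over $\FF_q$, and $r \in \ZZ$.
Assume that $P(F_M)=0$ in $\End(M)$ for a non zero polynomial $P \in \QQ[T]$
with no root in $q^r\bar\ZZ$. Then $H_*(f_rM)=0$.
\end{prop}
\begin{proof}
By \eqref{eq:colimit}, it suffices to show that any morphism
$u:N \rightarrow f_rM$ with $N \in \dmgme(r)$ is zero in homology.
Let $e:N \rightarrow M$ be its composite with the counit.

The hypothesis is stable under passing to $\FF_{q^m}$. Indeed, if the
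$\alpha_i$ are the roots of $P$, the polynomial $P_m=\prod_i(T-\alpha_i^m)$
has no root in $q^{mr}\bar\ZZ$, and $P(T)$ divides $P_m(T^m)$.
So we may assume that $e$ is defined over $\FF_q$. By \eqref{eq:natural},
$$
e \circ P(F_N)=P(F_M) \circ e=0.
$$
The counit induces a bijection $\Hom(N,f_rM) \rightarrow \Hom(N,M)$, hence
$u \circ P(F_N)=0$. By Lemma \ref{lm:integrality}, no eigenvalue of $F_N$ on
the finite dimensional space $H_*(N)$ is a root of $P$. Therefore $P(F_N)$ is
bijective on $H_*(N)$, and $H_*(u)=0$.
\end{proof}

\begin{rem}
We do not claim that $f_rM=0$. To deduce that $u=0$ one would need $P(F_N)$ to
be invertible on the motive $N$ itself, which is not known for a general $N$.
\end{rem}

\subsection{Motives of abelian type}

\begin{df}
A geometric motive is \emph{of abelian type} if it belongs to the thick
subcategory of $\dmgm$ generated by the $M(A)(n)$, for $A$ an abelian variety
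and $n \in \ZZ$. A smooth scheme $X$ is of abelian type if $M(X)$ is.
\end{df}

\begin{ex}
Motives of abelian type are stable under tensor products and duals. Smooth
curves are of abelian type, and so are smooth Fermat hypersurfaces \cite{KS}.
If $Y \rightarrow X$ is a surjective morphism of smooth projective schemes and
$Y$ is of abelian type, so is $X$. By the Gysin triangle, so is the complement
of a strict normal crossing divisor when the ambient scheme and all the
intersections of components are of abelian type.
\end{ex}

\begin{num} \label{num:tate}
We now state the results on which the structure of these motives rests.
Let $A$ be an abelian variety over $\FF_q$, $n \geq 0$ and $\ell \neq p$.
\begin{enumerate}
\item[(T)] The order of the pole of the zeta function $Z(A,t)$ at $t=q^{-n}$
is the rank of the group of cycles of codimension $n$ modulo numerical
equivalence (\cite{OAI} and \cite{Mil99}; see \cite[Th. 3.1]{Mil26}).
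\item[(K)] Granting (T), rational and numerical equivalence agree on $A$,
with rational coefficients (\cite[Th. 1.10]{Kahn03}).
\item[(H)] Every Weil number of weight $1$ which is an algebraic integer is a
Frobenius eigenvalue on $H^1$ of some abelian variety over $\FF_q$
(\cite{Hon}).
\end{enumerate}
By \cite[Th. 2.9]{Tate}, (T) and (K) imply that the cycle class map
\begin{equation} \label{eq:tate}
CH^n(A) \otimes \QQ_\ell \rightarrow
 H^{2n}_\et(A_k,\QQ_\ell(n))^{\mathrm{Gal}(k/\FF_q)}
\end{equation}
is bijective.
\end{num}

\begin{df} \label{df:elementary}
A motive $N$ is \emph{elementary of weight $w$} if:
\begin{enumerate}
\item $N$ is a direct factor of $M(B)$ for an abelian variety $B$, possibly of
dimension $0$;
\item $H_*(N)$ is non zero and concentrated in degree $w$;
\item $P(F_N)=0$ in $\End(N)$ for a non zero $P \in \QQ[T]$ whose roots are
Weil numbers of weight $w$ with $c=0$.
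\end{enumerate}
\end{df}

\begin{prop} \label{prop:structure}
Any motive of abelian type is a finite direct sum of motives $N(s)[j]$ with
$N$ elementary and $(s,j) \in \ZZ^2$.
\end{prop}
\begin{proof}
Let $\A_q \subset \dmgm(\FF_q)$ be the full subcategory of direct factors of
finite sums of motives $M(A)(n)[2n]$, with $A$ an abelian variety over $\FF_q$.
It is stable under tensor products and duals. By (K) and Jannsen's theorem
\cite{Jan92}, it is semisimple abelian. Writing $H^\ell_*$ for $\ell$-adic
homology, \eqref{eq:tate} gives for $M,M' \in \A_q$ an isomorphism
\begin{equation} \label{eq:ff}
\Hom(M,M') \otimes \QQ_\ell \simeq \Hom_F\big(H^\ell_*(M),H^\ell_*(M')\big),
\end{equation}
where the right hand side consists of the graded maps commuting with $F$.
If $S$ is a simple object of $\A_q$, then $F_S$ lies in the division algebra
$\End(S)$, so its minimal polynomial $P_S$ over $\QQ$ is irreducible.
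Since $H^\ell_*(S) \neq 0$ and $H^\ell_i(S)$ is pure of weight $i$, the roots
of $P_S$ are Weil numbers of some weight $w$, and $H^\ell_*(S)$ is
concentrated in degree $w$. The same argument shows that $H_*(S)$ is
concentrated in degree $w$. It is non zero because its Euler characteristic is
the categorical dimension of $S$, which is independent of the realization.

We first check that $\Hom(M,M'[j])=0$ for $M,M' \in \A_q$ and $j \neq 0$.
By duality we may assume that $M=\QQ$ and that $M'=S$ is simple. By
\eqref{eq:natural}, the group $\Hom(\QQ,S[j])$ is killed by $P_S(1)$.
If $P_S(1)=0$, then $F_S=1$, so $S \simeq \QQ$ by \eqref{eq:ff}, and
$\Hom(\QQ,\QQ[j])=0$. It follows that finite sums of shifts of objects of
$\A_q$ form a thick subcategory of $\dmgm(\FF_q)$. Passing to the limit over
$q$, we see that any motive of abelian type is a finite sum of shifts of
motives $S_k$, with $S$ simple in some $\A_q$.

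Let $S$ be such an object. After tensoring with $\QQ(s)[2s]$ for a suitable
$s$, we may assume that the roots of $P_S$ satisfy $c=0$. They are then
algebraic integers, so $w \geq 0$. If $w=0$, they are roots of unity by
Kronecker's theorem, and \eqref{eq:ff} over a finite extension shows that
$S_k$ is a sum of copies of the elementary motive $\QQ$.

Assume $w>0$ and let $\alpha$ be an eigenvalue on $H^\ell_w(S)$. By (H), a
$w$-th root of $\alpha$ is an eigenvalue on $H^\ell_1(A)$ for an abelian
variety $A$ over $\FF_q$. Then $\alpha$ is an eigenvalue on $H^\ell_w(A^w)$.
So there is a non zero equivariant map
$H^\ell_w(S) \rightarrow H^\ell_w(A^w)$ and, by \eqref{eq:ff}, a non zero
morphism $S \rightarrow M(A^w)$. As $S$ is simple and $\A_q$ is semisimple, it
is a split monomorphism. Thus $S_k$ is elementary.
\end{proof}

\begin{thm} \label{thm:covers}
Let $M$ be a motive of abelian type and $r \in \ZZ$. The map
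$H_*(f_rM) \rightarrow H_*(M)$ is injective, and its image is
$H_*(M)^{c \geq r}$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:structure} we may assume that $M=N(s)$ with $N$
elementary. Then $F_M$ satisfies a polynomial equation whose roots have $c=s$.
If $s \geq r$, then $M$ belongs to $\dme(r)$, so $f_rM=M$; and
$H_*(M)^{c \geq r}=H_*(M)$. If $s<r$, then $H_*(M)^{c \geq r}=0$, and
$H_*(f_rM)=0$ by Proposition \ref{prop:vanishing}.
\end{proof}

\section{Cohomological consequences}

\subsection{The coniveau spectral sequence}

\begin{num} \label{num:coniveau}
Let $X$ be a smooth scheme. We use the following results of \cite{Deg}.
The coniveau spectral sequence of $X$ is the realization of an exact couple of
pro-motives, and its first page is
\begin{equation} \label{eq:E1}
E_1^{a,b}(X)=\varinjlim_{Z^*} H^{a+b}\big(M(X-Z^{a+1}/X-Z^a)\big).
\end{equation}
Here $Z^*$ runs over the decreasing sequences of closed subsets of $X$ with
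$Z^a$ of codimension at least $a$, and $M(U/V)$ is the cone of
$M(V) \rightarrow M(U)$. The filtration on the abutment is the coniveau
filtration $N^*H^*(X)$. The Zariski sheaf $\cH^b$ associated with $H^b$ is a
homotopy invariant Nisnevich sheaf with transfers. The $b$-th row of $E_1$,
taken over the open subsets of $X$, is a flasque resolution of $\cH^b$, whence
$E_2^{a,b}(X)=H^a_\zar(X,\cH^b)$.

For an effective motive $M$, we may therefore put
$$
E^{a,b}(M)=\Hom_{\dme}(M,\cH^b[a]),
$$
and then $E^{a,b}(M(X))=E_2^{a,b}(X)$. For any homotopy invariant sheaf with
transfers $\mathcal F$, the object $\uHom(\QQ(1)[1],\mathcal F)$ is the
contraction $\mathcal F_{-1}$, and contraction commutes with sheafification
(\cite[Lect. 23, 24]{MVW}). The decomposition
$H^b(U \times \GG)=H^b(U) \oplus H^{b-1}(U)$ thus gives
$(\cH^b)_{-1} \simeq \cH^{b-1}$, and we obtain isomorphisms
\begin{equation} \label{eq:twist}
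E^{a,b}(M(s)[2s]) \simeq E^{a-s,b-s}(M), \qquad s \geq 0,
\end{equation}
natural in $M$.
\end{num}

The next lemma requires no assumption on the motive of $X$.

\begin{lm} \label{lm:E1}
Let $X$ be a smooth scheme with a model over $\FF_q$.
\begin{enumerate}
\item The Frobenius of $X$ acts on its coniveau spectral sequence. On the
abutment and on $E^{a,b}(M(X))$, this action is the one induced by $F_{M(X)}$.
\item For $t \geq 1$, $E_t^{a,b}(X)$ is a Weil module on which $c \geq a$.
\item The edge map induces an isomorphism
$H^b(X)^{c=0} \simeq H^0(X,\cH^b)^{c=0}$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) A closed subset of $X$ has finitely many conjugates over $\FF_q$, all of
the same codimension. So the sequences $Z^*$ defined over $\FF_q$ are cofinal.
They satisfy $F_X^{-1}(Z^a)=Z^a$, hence $F_X$ acts on the exact couple.
The same construction applies to the morphisms $F_X^{-1}(U) \rightarrow U$ for
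$U$ open in $X$. It gives a morphism of flasque resolutions over the canonical
map $\cH^b \rightarrow F_{X*}\cH^b$. The action on $E_2$ is therefore the
pullback by $F_X$ in sheaf cohomology.

(2) In \eqref{eq:E1} we may further restrict to the sequences for which
$W=Z^a-Z^{a+1}$ is smooth of pure codimension $a$. On the corresponding term,
$F_X$ acts through the Frobenius of the motive $M(X-Z^{a+1}/X-Z^a)$. By
purity, this motive is isomorphic to $M(W)(a)[2a]$. Lemma \ref{lm:integrality}
gives the result for $t=1$, and the other pages are subquotients of the first.

(3) The kernel and the cokernel of the edge map are finite extensions of
subquotients of terms $E_1^{a,*}(X)$ with $a \geq 1$. By (2), the exact
functor $(-)^{c=0}$ vanishes on them.
\end{proof}

\begin{lm} \label{lm:elementary}
Let $N$ be an elementary motive of weight $w$. Then $E^{a,b}(N)$ vanishes for
$(a,b) \neq (0,w)$, and $E^{0,w}(N)$ is finite dimensional.
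\end{lm}
\begin{proof}
Let $B$ and $P$ be as in Definition \ref{df:elementary}, with $\FF_q$ large
enough. Then $E^{a,b}(N)$ is an equivariant direct factor of $E_2^{a,b}(B)$,
and it is killed by $P(F)$. So it is contained in $E_2^{a,b}(B)^{c=0}$.
By Lemma \ref{lm:E1}, this space is zero for $a \neq 0$. For $a=0$ it is
$H^b(B)^{c=0}$, which is finite dimensional and pure of weight $b$. As the
roots of $P$ have weight $w$, the lemma follows.
\end{proof}

\begin{thm} \label{thm:coniveau}
Let $X$ be a smooth scheme of abelian type.
\begin{enumerate}
\item The coniveau spectral sequence of $X$ degenerates at $E_2$.
\item For all integers $a$, $b$, $i$, we have
$$
N^aH^i(X)=H^i(X)^{h \leq i-a}, \qquad
H^a_\zar(X,\cH^b) \simeq H^{a+b}(X)^{h=b}.
$$
\item For any model of $X$ over $\FF_q$, the characteristic polynomial of
Frobenius on $H^a_\zar(X,\cH^b)$ lies in $\QQ[T]$ and is independent of $H$.
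\end{enumerate}
\end{thm}
\begin{proof}
Write $M(X)$ as a finite sum of motives $N(s)[2s+j]$, with $N$ elementary of
some weight $w$. Since $H_*(N) \neq 0$, Lemma \ref{lm:integrality} applied to
$M(X)$ gives $s \geq 0$. So this is a decomposition in $\dme$. By
\eqref{eq:twist},
$$
E^{a,b}\big(N(s)[2s+j]\big) \simeq E^{a-s-j,b-s}(N).
$$
By Lemma \ref{lm:elementary}, this space is finite dimensional and vanishes
unless $b=w+s$. On the other hand, the Frobenius of $N(s)$ satisfies a
polynomial equation whose roots have weight $w+2s$ and $c=s$, hence $h=w+s$
by \eqref{eq:c+h}.

We conclude that $E_2^{a,b}(X)$ is finite dimensional and that all its
eigenvalues satisfy $h=b$. For $t \geq 2$, the differential $d_t$ is
equivariant and goes from the row $b$ to the row $b-t+1 \neq b$. So it is
zero, which proves (1). The graded piece $Gr_N^aH^i(X)$ is then
$E_2^{a,i-a}(X)$, on which $h=i-a$. This proves (2).

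For (3), by (2) it is enough to consider $H^i(X)$. Each summand above has its
homology in a single degree, which does not depend on $H$. Let $\pi_i$ be the
projector of $M(X)$ on the sum of those for which this degree is $i$. The
trace of $F^m$ on $H^i(X)$ is $(-1)^i$ times the categorical trace of
$\pi_i \circ F_{M(X)}^m$. This is a rational number independent of $H$.
\end{proof}

For the first column, a birational hypothesis is sufficient.

\begin{cor} \label{cor:unramified}
Let $Y \dashrightarrow X$ be a dominant rational map between connected smooth
projective schemes, with $Y$ of abelian type. Then for any $b$ the map
$$
H^b(X) \rightarrow H^0(X,\cH^b)
$$
is surjective, with kernel $H^b(X)^{c \geq 1}$.
\end{cor}
\begin{proof}
The rational map is a morphism on an open subset $V \subset Y$ whose
complement has codimension at least $2$. The resolution of Paragraph
\ref{num:coniveau} gives $H^0(V,\cH^b)=H^0(Y,\cH^b)$, so we have an equivariant
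pullback $H^0(X,\cH^b) \rightarrow H^0(Y,\cH^b)$.

This map is injective. Indeed, there is a smooth locally closed subscheme of
$V$ which is finite and surjective over a dense open subset $U$ of $X$.
A class in the kernel vanishes on this subscheme, hence on $U$ by transfer,
hence on $X$ since $H^0(X,\cH^b) \rightarrow H^0(U,\cH^b)$ is injective.

By the theorem, the eigenvalues on $H^0(Y,\cH^b)$ have $h=w=b$, that is $c=0$.
The same is then true for $X$, and we conclude by Lemma \ref{lm:E1}(3).
\end{proof}

\begin{rem}
Let $X$ be any smooth projective scheme and let $H$ be \'etale cohomology.
By \cite[7.4]{BO}, $H^n(X,\cH^n)$ is the group of cycles of codimension $n$
modulo algebraic equivalence, tensored with $\QQ_\ell$. On the other side,
$H^{2n}(X)^{h=n}$ is the sum of the generalized eigenspaces for $q^n$ times
the roots of unity. So the conclusion of Theorem \ref{thm:coniveau} contains
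the Tate conjecture for $X$, and one cannot remove the hypothesis on $X$
without proving this conjecture in general.
\end{rem}

\subsection{Morphic cohomology}

\begin{num} \label{num:morphic}
Let $X$ be a smooth scheme and $n \geq 0$. By adjunction,
$\uHom(M(X),\QQ(n))=f_0\big(M(X)^\vee(n)\big)$. We define the
\emph{morphic cohomology} of $X$ by
$$
L^nH^i(X)=H_{-i}\big(\uHom(M(X),\QQ(n))\big).
$$
The effective cover induces the \emph{cycle map}
$$
L^nH^i(X) \rightarrow H_{-i}\big(M(X)^\vee(n)\big)=H^i(X).
$$
When $X$ is projective of pure dimension $d$, its \emph{Lawson homology} is
$$
L_rH_j(X)=H_j\big(f_rM(X)\big).
$$
Since $M(X)^\vee=M(X)(-d)[-2d]$, we have $L_rH_j(X)=L^{d-r}H^{2d-j}(X)$ for
$r \leq d$. The relation with spaces of cycles is established in Proposition
\ref{prop:chow}.
\end{num}

\begin{thm} \label{thm:suslin}
Let $X$ be a smooth scheme of abelian type. For all $n \geq 0$ and
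$i \in \ZZ$, the cycle map induces an isomorphism
$$
L^nH^i(X) \xrightarrow{\ \sim\ } H^i(X)^{h \leq n}=N^{i-n}H^i(X).
$$
In particular, it is bijective for $i \leq n$, and $L^nH^i(X)=0$ for $i<0$.
If $X$ is projective, then $L_rH_j(X) \simeq H_j(X)^{c \geq r}$.
\end{thm}
\begin{proof}
The motive $M=M(X)^\vee(n)$ is of abelian type. Under the identification
$H_{-i}(M)=H^i(X)$, the endomorphism $F_M$ acts as $q^n(F_X^*)^{-1}$
(Paragraph \ref{num:frobenius}). By \eqref{eq:c+h}, the subspace
$H_{-i}(M)^{c \geq 0}$ is therefore $H^i(X)^{h \leq n}$. The isomorphism now
follows from Theorem \ref{thm:covers}, and the equality from Theorem
\ref{thm:coniveau}. We have $N^aH^i(X)=H^i(X)$ for $a \leq 0$, which gives the
second assertion. The last one is Theorem \ref{thm:covers} for $M(X)$.
\end{proof}

\begin{rem}
Suslin's conjecture is also stated as a comparison of $L^nH^i(X)$ with
$H^i_\zar(X,\tau_{\leq n}\mathcal C)$, where $\mathcal C$ is the complex of
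Zariski sheaves which computes $H$ (see \cite[2.1]{Bei}). For $X$ of abelian
type, Theorem \ref{thm:coniveau} shows that the hypercohomology spectral
sequences of $\mathcal C$ and of $\tau_{\leq n}\mathcal C$ degenerate, since
their rows have no eigenvalue in common. So
$H^i_\zar(X,\tau_{\leq n}\mathcal C)$ injects in $H^i(X)$ with image
$H^i(X)^{h \leq n}$, and the two groups agree in all degrees.
\end{rem}

\begin{num} \label{num:integral}
Fix $\ell \neq p$ and consider the category $\dme(k,\ZZ_{(\ell)})$. Let
$R_\ell$ be the $\ell$-adic realization of its geometric objects, extended by
colimits to a monoidal functor
$$
R_\ell:\dme(k,\ZZ_{(\ell)}) \rightarrow D(\ZZ_\ell).
$$
It sends $M(Y)$ to the dual of $R\Gamma_\et(Y,\ZZ_\ell)$. Rationally it is the
functor $R$. Modulo $\ell$ it is \'etale sheafification, followed by the
rigidity equivalence $\dme_\et(k,\ZZ/\ell) \simeq D(\ZZ/\ell)$. We put
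$$
L^nH^i(X,\ZZ_\ell)=H^i\big(R_\ell\,\uHom(M(X),\ZZ_{(\ell)}(n))\big).
$$
The realization of the evaluation morphism gives, by adjunction, the integral
cycle map
$$
\varphi:R_\ell\,\uHom(M(X),\ZZ_{(\ell)}(n))
 \rightarrow R\Gamma_\et(X,\ZZ_\ell(n)).
$$
The reduction of the integral conjecture to the rational one is well known
over $\CC$ (see \cite[2.1]{Bei}), and the argument carries over.
\end{num}

\begin{thm} \label{thm:integral}
Let $X$ be a smooth scheme of abelian type. The map
$L^nH^i(X,\ZZ_\ell) \rightarrow H^i_\et(X,\ZZ_\ell(n))$ is bijective for
$i \leq n$ and injective for $i=n+1$.
\end{thm}
\begin{proof}
Let $D$ be the cone of $\varphi$. We must show that $H^i(D)=0$ for $i \leq n$.
Since $M(X)$ is compact, $\varphi \otimes \QQ$ is the cycle map of Paragraph
\ref{num:morphic}. By Theorem \ref{thm:suslin}, $H^i(D)$ is a torsion
$\ZZ_\ell$-module for $i \leq n$.

For any effective motive $E$, the realization gives a map
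$$
R\Hom(\ZZ_{(\ell)},E/\ell) \rightarrow R_\ell(E)/\ell.
$$
For $E=M(Y)$ with $Y$ smooth, it is a quasi-isomorphism by the theorem of
Suslin and Voevodsky \cite{SV96}, as $k$ is algebraically closed (see
\cite[Lect. 10]{MVW}). Both sides are triangulated and commute with sums, so
it is a quasi-isomorphism for all $E$. Taking
$E=\uHom(M(X),\ZZ_{(\ell)}(n))$, we identify $\varphi/\ell$ with the map from
the motivic to the \'etale cohomology of $X$ with coefficients in
$\ZZ/\ell(n)$. By the Beilinson--Lichtenbaum conjecture, proved by Rost and
Voevodsky \cite{V3}, this map is bijective in degrees $\leq n$ and injective
in degree $n+1$. So $H^i(D/\ell)=0$ for $i \leq n$.

The $\ell$-torsion of $H^i(D)$ is a quotient of $H^{i-1}(D/\ell)$. It is thus
zero for $i \leq n$, and this concludes.
\end{proof}

\subsection{Chow varieties}

\begin{num}
In this section $H$ is $\ell$-adic cohomology. Let $X$ be a smooth projective
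scheme with a fixed projective embedding, and let $r \geq 0$. Let
$$
C=\coprod_{\gamma \in \Gamma} C_\gamma
$$
be the commutative monoid formed by the Chow varieties of effective $r$-cycles
on $X$, the $C_\gamma$ being its connected components. For any scheme $T$, let
$C_*(T)$ be the dual of $R\Gamma_\et(T,\QQ_\ell)$ and $H_*(T)$ its homology.
Addition of cycles makes $\bigoplus_\gamma H_*(C_\gamma)$ a graded-commutative
algebra, which in degree $0$ is $\QQ_\ell[\Gamma]$. After inverting $\Gamma$,
it becomes graded by the group completion $G$ of $\Gamma$. The
\emph{stable homology} of the Chow varieties is its component indexed by
$0 \in G$, that is
$$
H^{st}_*(C)=\varinjlim_\gamma H_*(C_\gamma),
$$
where the transition maps are given by adding effective cycles.
\end{num}

Over $\CC$, the analogue of the next statement follows from the definition of
Lawson homology, the group completion theorem and the theorem of Milnor and
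Moore.

\begin{prop} \label{prop:chow}
For any smooth projective scheme $X$, the algebra $H^{st}_*(C)$ is free
graded-commutative on a graded space $V=\bigoplus_{j>0}V_j$ with
$V_j \simeq L_rH_{2r+j}(X)$.
\end{prop}
\begin{proof}
We work with $\infty$-categories. The functor $T \mapsto C_*(T)$ is symmetric
monoidal by the K\"unneth formula. It extends to a symmetric monoidal functor
$\rho$, commuting with colimits, from the derived category of presheaves of
$\QQ$-vector spaces on all schemes to $D(\QQ_\ell)$. By cohomological descent
and homotopy invariance, $\rho$ inverts the $h$-local equivalences and the
$\mathbb A^1$-equivalences. So it factors through the category of effective
rational $h$-motives. This category is equivalent to $\dme$
(\cite[4.1.12]{V1}; with rational coefficients, alterations replace resolution
of singularities), and the induced functor is $R$.

Regard $C$ as a presheaf of monoids, and let $C^{gp}_\QQ$ be its group
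completion tensored with $\QQ$. By \cite[\S 4.4]{SV00}, it has the same
associated $h$-sheaf as the presheaf $z_{equi}(X,r)_\QQ$ of equidimensional
relative $r$-cycles. By Friedlander--Voevodsky duality (\cite[4.2.8]{V1}, and
\cite{Kel} in characteristic $p$), the motive of the latter is
$$
\uHom(\QQ(r)[2r],M(X))=\big(f_rM(X)\big)(-r)[-2r].
$$
Hence
\begin{equation} \label{eq:lawson}
H_j\big(\rho(C^{gp}_\QQ)\big) \simeq L_rH_{2r+j}(X).
\end{equation}

For an augmented commutative algebra $A$, let $\Ind(A)$ be its derived
indecomposables, that is, the fibre of its cotangent complex at the
augmentation. The functor $\Ind$ commutes with colimits and sends $\Sym(V)$ to
$V$. As any algebra has a functorial simplicial resolution by free ones,
$\Ind$ commutes with symmetric monoidal functors which preserve colimits. This
applies to $\rho$, and to the evaluation of presheaves on a scheme.

If $\Lambda$ is an ordinary commutative monoid, then $\QQ[\Lambda^{gp}]$ is a
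localization of $\QQ[\Lambda]$ and a filtered colimit of smooth algebras. So
$\Ind(\QQ[\Lambda])=\Lambda^{gp} \otimes \QQ$, placed in degree $0$. It
follows that $\Ind(\QQ[C])=C^{gp}_\QQ$, and that
$$
\rho(C^{gp}_\QQ)=\Ind(A) \quad \text{for} \quad
A=\rho(\QQ[C])=\bigoplus_\gamma C_*(C_\gamma).
$$

Let $A'$ be the localization of $A$ at $\Gamma \subset H_0(A)$. The
augmentation extends to $A'$, and $\Ind(A')=\Ind(A)$. We have
$$
H_*(A')=\QQ_\ell[G] \otimes H^{st}_*(C).
$$
The diagonals of the $C_\gamma$ make $H^{st}_*(C)$ a connected
graded-commutative Hopf algebra over a field of characteristic $0$. By Leray's
theorem (\cite[7.5]{MM}), it is free on a graded space $V$ concentrated in
positive degrees. Choosing cycles which represent a basis of $V$, we get a
morphism of augmented algebras $\Sym(V) \rightarrow A'$. As $H_*(A')$ is free
over $\Sym(V)$, the pushout $A' \otimes_{\Sym(V)} \QQ_\ell$ is the ordinary
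ring $\QQ_\ell[G]$. Applying $\Ind$, we obtain a distinguished triangle
$$
V \rightarrow \Ind(A') \rightarrow G \otimes \QQ_\ell \rightarrow V[1].
$$
So $H_j(\Ind(A')) \simeq V_j$ for $j>0$, and we conclude by \eqref{eq:lawson}.
\end{proof}

Together with Theorem \ref{thm:suslin}, this gives:

\begin{cor} \label{cor:chow}
Let $X$ be a smooth projective scheme of abelian type, with a model over
$\FF_q$. For $j>0$, let $b_j$ be the number of Frobenius eigenvalues on
$H^{2r+j}(X)$ which lie in $q^r\bar\ZZ$, counted with multiplicities. Then
$H^{st}_*(C)$ is free graded-commutative with $b_j$ generators in degree $j$.
In particular, the stable Betti numbers are finite and independent of $\ell$:
$$
\sum_i \dim H^{st}_i(C)\,t^i=
 \prod_{j \text{ odd}}(1+t^j)^{b_j}\prod_{j>0 \text{ even}}(1-t^j)^{-b_j}.
$$
\end{cor}

\begin{ex}
Let $E$ be an ordinary elliptic curve with eigenvalues $\pi$, $\bar\pi$, and
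$X=E^3$. The eigenvalue $\pi^u\bar\pi^v$ occurs on $H^{u+v}(X)$ with
multiplicity $\binom 3 u \binom 3 v$, and it has $c=\min(u,v)$ and
$h=\max(u,v)$. In \'etale as well as in rigid cohomology, the dimensions of
the spaces $H^a(X,\cH^b)$ are thus:
$$
\begin{array}{c|cccc}
b=3 & 2 & 6 & 6 & 1 \\
b=2 & 6 & 18 & 9 & \\
b=1 & 6 & 9 & & \\
b=0 & 1 & & & \\
\hline
 & a=0 & a=1 & a=2 & a=3
\end{array}
$$
The stable Poincar\'e series of the Chow varieties of curves on $X$ is
$$
\frac{(1+t)^{18}(1+t^3)^6}{(1-t^2)^{15}(1-t^4)}.
$$
If $E$ is supersingular, then $H^0(X,\cH^b)=0$ for $b \geq 2$, and the exponent
$18$ in this series is replaced by $20$.
\end{ex}

\end{document}
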